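\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{The optimal colour-bias of tight Hamilton cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how close to monochromatic a tight Hamilton cycle can be guaranteed to be in a two-coloured $k$-graph of relative minimum $d$-degree $1-\beta$. The result covers all $k$ and $d$ and all $\beta=o(1/\sqrt{k-d})$; at $\beta=1/\sqrt{k-d}$ there need not be a Hamilton cycle at all. For three or more colours, we determine when an almost monochromatic cycle is forced.
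\end{abstract}

\section{Introduction}

A \emph{colour-bias} theorem states that, however the edges of a dense (hyper)graph are coloured, some copy of a given spanning structure has noticeably more than its share of one colour. There are two basic questions: which degree condition forces a bias, and how large a bias does it force? For Hamilton cycles in graphs both have been studied in detail~\cite{BCJP,FHLT,GKM}. In this paper we address the second question for hypergraphs.

Let $H$ be a $k$-uniform hypergraph ($k$-graph) on $n$ vertices, and let $1\le d<k$. The \emph{minimum $d$-degree} $\delta_d(H)$ is the largest integer $D$ such that every $d$-set lies in at least $D$ edges. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(H)$ in which any $k$ consecutive vertices form an edge. Throughout, we write $m:=k-d$.

We first recall what is known without colours. Han and Zhao~\cite{HZ} showed that a relative minimum $d$-degree of $1-1/\sqrt m$ does not force a tight Hamilton cycle. Lang and Sanhueza-Matamala~\cite{LS} showed that any constant above $2^{-1/m}$ does. Recently Lin, Wang, Zhang and Zhou~\cite{LWZZ} found the threshold when $m$ is odd and $k$ is sufficiently large compared with $m$.

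In the coloured setting, Gishboliner, Glock and Sgueglia~\cite{GGS} proved that the codegree threshold for a colour-biased tight Hamilton cycle is $1/2$. Behague, Clemen, Hyde and Morrison obtained the first such result for vertex degree.

\begin{thm}[Behague, Clemen, Hyde and Morrison~\cite{BCHM}]\label{thm:BCHM}
For every $\alpha>0$ there is $\delta>0$ such that every large two-coloured $n$-vertex $3$-graph $H$ with $\delta_1(H)\ge(\frac34+\alpha)\binom n2$ has a tight Hamilton cycle in which some colour appears at least $(\frac12+\delta)n$ times.
\end{thm}

Obstructions in higher uniformities were found by Deng, Tang and Yang~\cite{DTY}, and Sun~\cite{Sun} treated Hamilton $\ell$-cycles with $\ell\le d$. These results concern a bias of $\delta n$ for some small $\delta$. At the other extreme, the theorem of Alon, Frankl and Lov\'asz~\cite{AFL} suggests that a complete two-coloured $k$-graph should have a cycle with only about $n/(k+1)$ edges of the minority colour. The following parameter measures what happens in between.

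\begin{define}
Let $\varphi_r(k,d,\beta)$ be the infimum of all $\varphi$ with the following property. For all sufficiently large $n$, every $r$-edge-coloured $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge(1-\beta)\binom{n-d}{k-d}$ has a tight Hamilton cycle in which all but at most $\varphi n$ edges have the same colour.
\end{define}

Our main result determines $\varphi_2$ asymptotically. For small $\beta>0$, put
\[
L(\beta):=\frac{\log(1/\beta)}{\log\log(1/\beta)}\qquad\text{and}\qquad K(k,d,\beta):=\min\{k,\ d+L(\beta)\}.
\]

\begin{thm}\label{thm:two}
For every $\xi>0$ there is $\gamma>0$ such that, for all $1\le d<k$ and all $0<\beta\le\gamma/\sqrt{k-d}$,
\[
\frac{1-\xi}{K(k,d,\beta)+1}\ \le\ \varphi_2(k,d,\beta)\ \le\ \frac{1+\xi}{K(k,d,\beta)+1}.
\]
\end{thm}

The constant $\gamma$ does not depend on $k$ or $d$, so by the result of Han and Zhao the range of $\beta$ is best possible up to the value of $\gamma$. For large $k$, then, the passage from having no Hamilton cycle to having an almost monochromatic one takes only a constant factor in $\beta$. For example, at relative minimum vertex degree $1-\gamma/\sqrt k$, the optimal proportion of minority edges is about $2\log\log k/\log k$.

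The lower bound comes from the following example. Fix an integer $1\le q\le k$ and a set $U$ of $\lfloor\frac{q}{q+1}\cdot\frac nk\rfloor$ vertices. Take as edges all $k$-sets except those with exactly $q+1$ vertices in $U$. Colour an edge blue if it meets $U$, and red otherwise. In a tight Hamilton cycle the numbers $|e\cap U|$ add up to $k|U|<n$, so one of them is zero. They change by at most one from each edge to the next, so all of them are at most $q$. Hence the number of blue edges lies between $k|U|/q$ and $k|U|$, and
\begin{equation}\label{eq:example}
\text{each colour appears on at least $\tfrac{n}{q+1}-O(1)$ edges of the cycle.}
\end{equation}
We check in Section~\ref{sec:main} that the degree condition holds with $q\approx K(k,d,\beta)$.

With more colours the answer is different.

\begin{thm}\label{thm:many}
For every $r\ge3$ there is $\gamma_0>0$ such that the following hold.
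\begin{enumerate}[(i)]
\item For every $0<\gamma\le\gamma_0$ there are $c,C>0$ such that, for all $1\le d<k$,
\[
\frac{c\sqrt m}{d+\sqrt m}\ \le\ \varphi_r\bigl(k,d,\gamma/\sqrt m\bigr)\ \le\ \frac{C\sqrt m}{d+\sqrt m}.
\]
\item For every $\eps>0$ there are $\gamma>0$ and $k_0$ such that $\varphi_r(k,d,\gamma/\sqrt m)\le\eps$ for all $k\ge k_0$ and $1\le d<k$.
\end{enumerate}
\end{thm}

So at relative minimum $d$-degree $1-\gamma/\sqrt m$, with $\gamma$ small and fixed and $k\to\infty$, two colours always leave an almost monochromatic Hamilton cycle. Three or more colours do so if and only if $d/\sqrt k\to\infty$.

The switchers of~\cite{BCHM,GGS} change only a few edges of a cycle, so we need a different approach. We reduce the problem to a linear program on the largest tight component, whose dual is a question about sums of independent random variables. The main new ingredient is a version of Harris's correlation inequality for functions that are monotone only outside a small exceptional set.

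In Section~\ref{sec:defs} we set up notation, state the two main lemmas and outline their proofs. Section~\ref{sec:embed} turns fractional matchings into Hamilton cycles, and Section~\ref{sec:key} finds the fractional matchings. The theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:concl} contains some open problems.

\section{Definitions and proof outline}\label{sec:defs}

\subsection{Notation and basic definitions}

Let $H$ be a $k$-graph on $V$. An \emph{ordered edge} is a tuple in $V^k$ whose entries form an edge of $H$; in particular, the entries are distinct. We concatenate tuples by juxtaposition. A \emph{tight walk} is a sequence of vertices in which any $k$ consecutive entries form an ordered edge, and a \emph{tight path} is a tight walk without repetitions. The \emph{density} of a subset of $V^s$ is its size divided by $|V|^s$. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$.

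\begin{define}
We call $H$ \emph{$\beta$-dense} if, for every tuple $D$ of $d$ distinct vertices, the set of $y\in V^m$ such that $Dy$ is an ordered edge has density at least $1-\beta$.

Two ordered edges are \emph{adjacent} if they differ in exactly one coordinate. A \emph{component} of $H$ is a connected component of the resulting graph on the ordered edges.
\end{define}

We use the following two inequalities. The second is obtained by applying Jensen's inequality once for each column. A \emph{transversal} of an array is a tuple consisting of one entry from each column.

\begin{thm}[Feige~\cite{Feige}]\label{thm:feige}
Let $Z_1,\dots,Z_s$ be independent non-negative random variables, each with mean at most $b>0$, and let $Z$ be their sum. Then $\P(Z<\E Z+\delta b)\ge\min\{\frac{\delta}{1+\delta},\frac1{13}\}$ for every $\delta>0$.
\end{thm}

\begin{fact}\label{fact:box}
Let $Q\subseteq V^s$ have density $c$. Then in a uniformly random array over $V$ with $M$ rows and $s$ columns, all transversals lie in $Q$ with probability at least $c^{M^s}$.
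\end{fact}

\subsection{Proof outline}

A tight cycle cannot move between components, so we begin by choosing one. The following proposition is proved in Section~\ref{sec:harris}. The idea of gluing together large components of links is due to Lang and Sanhueza-Matamala~\cite{LS}, and isoperimetry was used for this purpose in~\cite{LWZZ}.

\begin{prop}\label{prop:giant}
Let $\beta\sqrt m\le\gamma\le10^{-3}$, and let $H$ be a $\beta$-dense $k$-graph on a sufficiently large set $V$. Then $H$ has a component $\G$ such that $\{y\in V^m:Dy\in\G\}$ has density at least $1-15\gamma$ for every tuple $D$ of $d$ distinct vertices.
\end{prop}

We call $\G$ the \emph{giant} of $H$. It has density at least $0.9$, so it is unique, and hence invariant under permuting the coordinates. We may therefore also regard it as a set of edges.

A \emph{perfect fractional matching} of $\G$ assigns non-negative weights to its edges so that the weights at every vertex add up to $1$. It is \emph{$\lambda$-biased} if some colour carries at least a $\lambda$ proportion of the total weight $|V|/k$.

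\begin{lem}[Key Lemma]\label{lem:key}
In each of the following cases there is $\gamma>0$, depending only on the parameters fixed in that case, such that the following holds for all $1\le d<k$ and $0<\beta\le\gamma/\sqrt m$. The giant of every sufficiently large $r$-coloured $\beta$-dense $k$-graph has a $\frac1{1+\eps}$-biased perfect fractional matching.
\begin{enumerate}[{Case} A.]
\item Fix $r=2$ and $0<\xi\le\frac12$, and let $\eps=(1+7\xi)/K(k,d,\beta)$.
\item Fix $r\ge2$, and let $\eps=C\sqrt m/d$ for a suitable $C=C(r)$.
\item Fix $r\ge2$ and $\eps>0$, and assume that $k\ge k_0(r,\eps)$.
\end{enumerate}
\end{lem}

If the Key Lemma fails, then duality gives a vertex weighting $X_j$ of mean zero for each colour $j$. Every edge of $\G$ has $X_j$-weight at least $-1$, and those of colour $j$ have $X_j$-weight at least $\eps$. Duality and Feige's inequality were used for uncoloured matchings in~\cite{AFHRRS,FJ}. We first show that essentially no vertex has weight below $-1/K$, since otherwise we could walk out of $\G$ by inserting such vertices one at a time. This is where $L(\beta)$ arises. We then look for an edge of $\G$ whose weights are all below $\eps$. For two colours such edges may be rare, and we find one by using the correlation inequality to locate a place where red and blue meet.

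The second lemma is proved by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We use absorbers of the type in~\cite{PRRS}, and random samples in the spirit of~\cite{Lang}.

\begin{lem}\label{lem:embed}
Let $2\beta\sqrt m\le10^{-3}$. Suppose that the giant of every sufficiently large $r$-coloured $2\beta$-dense $k$-graph has a $\lambda$-biased perfect fractional matching. Then $\varphi_r(k,d,\beta)\le1-\lambda$.
\end{lem}

\section{From matchings to cycles: proof of Lemma~\ref{lem:embed}}\label{sec:embed}

In this section $k$, $d$, $r$ and $\beta$ are fixed, and all constants may depend on them.

\begin{define}
Let $H$ be a $k$-graph on a set $V$ of $n$ vertices. A tuple $x\in V^k$ is \emph{$(T,\rho)$-linked} to $y\in V^k$ if, for each $0\le j<k$, there are at least $\rho n^{T+j}$ tuples $w\in V^{T+j}$ such that $xwy$ is a tight walk. An edge is \emph{$(T,\rho)$-connectable} if each of its orderings is $(T,\rho)$-linked to at least $\frac23n^k$ tuples.
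\end{define}

For $z\in V^t$, let $H[z]$ be the subgraph induced on the entries of $z$. Call $z$ \emph{$(T,\rho)$-good} if its entries are distinct, $H[z]$ is $2\beta$-dense, and every edge in the giant of $H[z]$ is $(T,\rho)$-connectable in $H$.

\begin{lem}\label{lem:sample}
For every sufficiently large $t$ there are $T$ and $\rho>0$ such that the following holds. In every sufficiently large $1.5\beta$-dense $k$-graph $H$, a uniformly random $z\in V^t$ is $(T,\rho)$-good with probability at least $0.9$.
\end{lem}

\begin{proof}
Set $T:=kt^k$ and $M:=T+k$. By the bounded differences inequality and a union bound over $d$-tuples of positions, with probability at least $0.99$ the entries of $z$ are distinct and $H[z]$ is $2\beta$-dense. In this case write $\G(z)$ for the giant of $H[z]$.

Say that a tuple $z$ with distinct entries is \emph{extendable} if it is the first row of at least $\rho n^{t(M-1)}$ arrays with $M$ rows, all of whose transversals induce the same labelled $k$-graph on $[t]$ as $z$ does. Suppose that the non-extendable tuples inducing some given labelled $k$-graph have density $c$. Then Fact~\ref{fact:box} gives $c^{M^t}\le\rho$. So for small $\rho$, the tuple $z$ is extendable with probability at least $0.99$.

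Let $z$ be extendable and let $x,y\in\G(z)$. If $x'$ and $x''$ are equal or adjacent ordered edges, then $x'x''$ is a tight walk. Any two members of $\G(z)$ are joined by a sequence of at most $t^k$ adjacencies. For $0\le j<k$, follow $x$ by its first $j$ entries, so that the last $k$ entries form a cyclic shift of $x$, which lies in $\G(z)$. From there we can continue to $y$, repeating tuples if necessary. This gives a tight walk $xwy$ in $H[z]$ with $|w|=T+j$. Now take an array witnessing extendability, and replace the $i$th entry of $w$ by the entry in the same column and in row $i+1$, for every $i$. The result is again a tight walk, and at least $\rho n^{T+j}$ different tuples $w$ arise. Hence $x$ is $(T,\rho)$-linked to $y$.

Finally, condition on the entries $x$ in some $k$ positions of $z$, and suppose that $x$ is linked to fewer than $\frac23n^k$ tuples. By the bounded differences inequality, with probability $1-e^{-\Omega(t)}$ it is linked to fewer than $0.8t^k$ of the $k$-tuples of entries of $z$. So with probability at least $0.99$ this holds for all choices of positions. Since $|\G(z)|\ge0.9t^k$, the lemma follows.
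\end{proof}

Let $x$ and $x'$ be orderings of connectable edges. Then for at least $n^k/3$ tuples $y$, the tuple $x$ is linked to $y$ and the reverse of $x'$ is linked to the reverse of $y$. So there are at least $\frac13\rho^2n^{2T+k}$ tuples $w\in V^{2T+k}$ such that $xwx'$ is a tight walk. We use this to join paths.

\begin{lem}[Absorbing path]\label{lem:absorb}
There are $T$ and $\rho>0$ such that for every $\sigma>0$ there is $\eta>0$ with the following property. Every sufficiently large $1.5\beta$-dense $n$-vertex $k$-graph contains a tight path $P_A$ on at most $\sigma n$ vertices such that
\begin{enumerate}[(i)]
\item its first and last edges are $(T,\rho)$-connectable, and
\item for every set $Z$ of at most $\eta n$ vertices outside $P_A$ with $k\mid|Z|$, there is a tight path on $V(P_A)\cup Z$ with the same first and last ordered edges as $P_A$.
\end{enumerate}
\end{lem}

\begin{proof}
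Fix a large $t$, and take $T$ and $\rho$ from Lemma~\ref{lem:sample}. Let $v=(v_1,\dots,v_k)$ be a tuple of distinct vertices. A \emph{$v$-configuration} consists of vertices $u_1,\dots,u_k$ and $(k-1)$-tuples $B_1,\dots,B_k$, on $k^2$ distinct vertices in all, such that $u_1\cdots u_k$ and all $B_iu_i$ are connectable edges and all $B_iv_i$ are edges.

With probability at least $0.8$, a random $z\in V^t$ is good and each $v_i$ forms an edge with at least $0.9t^{k-1}$ of the $(k-1)$-tuples from $z$. Every entry of such a $z$ also forms an edge of $\G(z)$ with at least $0.9t^{k-1}$ of these tuples. So we can choose a $v$-configuration in $z$ greedily. Hence the $v$-configurations have density at least $0.8t^{-k^2}$ in $V^{k^2}$.

A \emph{$v$-absorber} is an array with $5$ rows, $k^2$ columns and distinct entries, all of whose transversals are $v$-configurations. By Fact~\ref{fact:box}, there are at least $cn^{5k^2}$ of them for some constant $c>0$. Indicating rows by superscripts, a $v$-absorber contains the disjoint tight paths
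\[
u_1^1\cdots u_k^1\,u_1^3\cdots u_k^3\qquad\text{and}\qquad u_i^4\,B_i^1\,u_i^2\,B_i^2\,u_i^5\quad(1\le i\le k),
\]
whose end edges are connectable. To absorb $v$, replace each $u_i^2$ by $v_i$ and insert $u_1^2\cdots u_k^2$ in the middle of the first path. This does not change any end edge.

Let $\sigma'\ll\sigma,c,\rho,1/T$, and select each array independently with probability $\sigma'n^{1-5k^2}$. Discard the selected arrays that meet another one, and those that are not absorbers for any $v$. The expected number of intersecting pairs is $O(\sigma'^2n)$. So by the inequalities of Chernoff and Markov, there is an outcome in which at most $2\sigma'n$ disjoint arrays remain, including at least $c\sigma'n/2$ absorbers for each $v$. As $\sigma'$ is small, we can greedily join all their paths into a single path $P_A$, using $2T+k$ new vertices for each connection. Then (ii) holds with $\eta=c\sigma'/2$, by splitting $Z$ into $k$-tuples and using a different absorber for each.
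\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $\delta>0$, and let $H$ be a large $r$-coloured $k$-graph with $\delta_d(H)\ge(1-\beta)\binom{n-d}{k-d}$. Take $T$ and $\rho$ from Lemma~\ref{lem:absorb}, and apply that lemma with $\sigma\ll\delta,\rho,1/T$ to obtain $P_A$ and $\eta\le\sigma$. Then $H_1:=H-V(P_A)$ is $1.5\beta$-dense. Let $n_1$ be its order, put $\eta':=\eta/(4k)$, and apply Lemma~\ref{lem:sample} to $H_1$ with $t\gg1/\eta'$ to obtain $T_1$ and $\rho_1$.

\medskip\noindent\textbf{The reservoir.}
Call an ordered edge an \emph{end} if it is an ordering of an end edge of $P_A$, or of an edge that is $(T_1,\rho_1)$-connectable in $H_1$. Since $\sigma$ is small, every end is linked to at least $0.6n^k$ tuples of $H_1$ by a positive proportion of the walks with inner vertices in $H_1$. So for any two ends $x,x'$ and any residue modulo $k$, there is a bounded $s$ with this residue such that $xwx'$ is a tight walk for $\Omega(n^s)$ tuples $w\in V(H_1)^s$.

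Include each vertex of $H_1$ in a set $R$ independently with probability $\eta'$. By the bounded differences inequality, we may fix an outcome in which $|R|\le2\eta'n$ and, in each of the above cases, $\Omega(n^s)$ of the tuples $w$ lie in $R^s$. Hence for $M$ sufficiently large, any $n/M+1$ prescribed pairs of ends can be joined disjointly through $R$, with prescribed residues.

\medskip\noindent\textbf{A fractional matching.}
Let $z\in V(H_1)^t$ be uniformly random. There is a colour, say red, such that the following event $\mathcal E$ has probability at least $1/(2r)$: the tuple $z$ is good, and the giant of $H_1[z]$ has a perfect fractional matching $f_z$ in which red carries at least a $\lambda$ proportion of the weight. Put $f:=\frac{n_1}{t}\E[f_z\mid\mathcal E]$. Then $f$ is supported on connectable edges of $H_1$ and gives each edge weight $O(n^{1-k})$. Its total weight is $n_1/k$, of which at least $\lambda n_1/k$ is red.

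The weight at a vertex $v$ is $p(v)=\frac{n_1}{t}\P(v\in z\mid\mathcal E)$. Let $g(v)$ be the sign of $p(v)-1$. The average of $g$ over $z$ has variance at most $1/t$, so the Cauchy--Schwarz inequality gives
\[
\frac1{n_1}\sum_v|p(v)-1|=\E\Bigl[\frac1t\sum_{i=1}^t g(z_i)-\frac1{n_1}\sum_vg(v)\Bigm|\mathcal E\Bigr]\le\sqrt{2r/t}\le\eta'.
\]
Therefore, at a total cost of at most $3\eta'n$, we can decrease $f$ so that every vertex has weight at most $1$ and every vertex of $R$ has weight $0$.

\medskip\noindent\textbf{Covering by paths.}
Let $\zeta\ll\eta',1/t$. Apply the weak hypergraph regularity lemma~\cite{Chung} simultaneously to the $r$ colour classes of connectable edges of $H_1-R$. This partitions all but $\zeta n$ vertices into a bounded number (at least $1/\zeta$) of equal clusters. All but a $\zeta$ proportion of the $k$-sets of clusters are \emph{regular}: passing to subsets of relative size at least $\zeta$ changes the density of each colour by at most $\zeta$.

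Discard the weight of every edge that does not cross a regular $k$-set in which its colour has density at least $2\zeta$. This affects $O(\zeta n^k)$ edges. For each remaining $k$-set of clusters and each colour, with total weight $\omega$ say, greedily remove $\lfloor(1-\zeta)\omega/M\rfloor$ complete $k$-partite $k$-graphs of that colour with parts of size $M$. A $\zeta$ proportion of every cluster always remains unused, so this is possible by regularity and Erd\H{o}s's theorem~\cite{Erdos} that dense $k$-graphs contain such subgraphs. The weight lost in this step is at most $\eta'n$.

Each removed subgraph has a spanning tight path. We obtain at most $n/M$ disjoint paths with connectable end edges. They cover all but $4k\eta'n=\eta n$ vertices of $H_1$ and contain at least $(\lambda-\delta)n$ red edges. Join these paths and $P_A$ into a cycle through $R$, choosing the residue of the last connection so that the number of uncovered vertices is divisible by $k$. Absorbing these vertices into $P_A$ gives a tight Hamilton cycle with at least $(\lambda-\delta)n$ red edges.
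\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

\subsection{A correlation inequality with exceptions}\label{sec:harris}

Harris's inequality~\cite{Harris} states that two non-increasing functions of independent random variables are non-negatively correlated. We need a version that tolerates an exceptional set. It is close in spirit to the directed isoperimetric inequality of Khot, Minzer and Safra~\cite{KMS}, and our proof follows the semigroup approach to isoperimetry~\cite{Ledoux}. A \emph{line} in a product space is obtained by fixing all coordinates but one.

\begin{lem}\label{lem:harris}
Consider a product of $s$ finite, totally ordered probability spaces. Let $W$ be a subset of it, let $f$ and $g$ be $\{0,1\}$-valued functions on it, and let $0<\eta\le1$. Suppose that on every line, either $W$ has measure at least $\eta$, or both $f$ and $g$ are non-increasing on the points outside $W$. Then
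\[
\E[fg]\ \ge\ \E f\cdot\E g-7\eta^{-1}\sqrt s\,\P(W).
\]
\end{lem}

\begin{proof}
For $0<\rho<1$, let $N$ be the operator that keeps each coordinate with probability $\rho$ and resamples it otherwise. Let $N_i$ be the same operator acting only on the coordinates other than $i$. Put $F:=Nf$ and $G:=Ng$. For a function $h$, write $\partial_{i,y}h(x):=h(x^{i\to y})-h(x)$, where $x^{i\to y}$ is $x$ with its $i$th coordinate replaced by $y$. Below, $y$ is an independent sample from the $i$th factor.

The orthogonal (Efron--Stein) decomposition gives $\E[FG]=\sum_{I\subseteq[s]}\rho^{2|I|}\E[f_Ig_I]$. So $\E[FG]$ runs from $\E f\cdot\E g$ to $\E[fg]$ as $\rho$ runs from $0$ to $1$, and
\begin{equation}\label{eq:derivative}
\frac{d}{d\rho}\E[FG]=\frac1\rho\sum_i\E[\partial_{i,y}F\cdot\partial_{i,y}G].
\end{equation}

We first bound the gradient. Fix $x$, and give the $i$th coordinate the law that equals $x_i$ with probability $\rho$ and is resampled otherwise. Under the product of these laws, the conditional expectation of $g$ given that the $i$th coordinate is $y$ equals $g_i(y):=N_ig(x^{i\to y})$. The variances of the $g_i$ add up to at most the variance of $g$, which is at most $1/4$. Also, $g_i$ has variance at least $\rho(1-\rho)\E_y(g_i(y)-g_i(x_i))^2$, and $\partial_{i,y}G(x)=\rho(g_i(y)-g_i(x_i))$. By the Cauchy--Schwarz inequality,
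\begin{equation}\label{eq:gradient}
\sum_i\E_y|\partial_{i,y}G(x)|\le\frac12\sqrt{\frac{s\rho}{1-\rho}}\qquad\text{for every }x.
\end{equation}
The same bound holds for $F$.

Let $v_f=v_f(x,i,y)$ be $1$ if the pair $x,x^{i\to y}$ violates the condition that $f$ is non-increasing, and $0$ otherwise. Define $v_g$ similarly. Let $\tau=1$ if $y<x_i$ and $\tau=-1$ otherwise. Then $\tau\,\partial_{i,y}F=\rho N_i(\tau\,\partial_{i,y}f)\ge-\rho N_iv_f$, and likewise for $G$. As $N_i$ is self-adjoint, it follows that
\begin{equation}\label{eq:violations}
\E[\partial_{i,y}F\cdot\partial_{i,y}G]\ge-\rho\,\E\bigl[v_f\,N_i|\partial_{i,y}G|\bigr]-\rho\,\E\bigl[v_g\,N_i|\partial_{i,y}F|\bigr].
\end{equation}

Fix a line in direction $i$. On it, $q(x_i,y):=N_i|\partial_{i,y}G|(x)$ is symmetric and satisfies the triangle inequality. We claim that, on this line,
\[
\E[v_f\,q(x_i,y)]\le2\eta^{-1}\E[1_W(x)\,q(x_i,y)].
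\]
If $f$ is non-increasing outside $W$, this holds because $v_f\le1_W(x)+1_W(x^{i\to y})$. Otherwise, note that $\E q(x_i,y)\le2\E_yq(w,y)$ for every point $w$ of the line, and average over $w\in W$.

Since $N_ih\le\rho^{-1}Nh$ for non-negative $h$, the claim and~\eqref{eq:gradient} give
\[
\sum_i\E\bigl[v_f\,N_i|\partial_{i,y}G|\bigr]\le\frac{2}{\eta\rho}\,\P(W)\cdot\frac12\sqrt{\frac{s\rho}{1-\rho}}=\frac{\sqrt s\,\P(W)}{\eta\sqrt{\rho(1-\rho)}}.
\]
The same holds with $f$ and $g$ exchanged. By~\eqref{eq:derivative} and~\eqref{eq:violations}, the derivative of $\E[FG]$ is at least $-2$ times this quantity. The lemma follows, as $\int_0^1(\rho(1-\rho))^{-1/2}\,d\rho=\pi$ and $2\pi<7$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
Fix $D$, and let $W$ be the set of $y\in V^m$ such that $Dy$ is not an ordered edge. Consider the components of $V^m\setminus W$ under changes of one coordinate. Let $f$ be the indicator of a union of components, of density $p$. On each line $f$ is constant outside $W$, so Lemma~\ref{lem:harris} with $g=1-f$ and $\eta=1$ gives $p(1-p)\le7\gamma$. Hence $p\le15\gamma$ or $p\ge1-15\gamma$. Adding components one at a time, we see that a single component $C_D$ has density at least $1-15\gamma$.

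If $D$ and $D'$ differ in one coordinate, then $C_D$ and $C_{D'}$ intersect. So the tuples $Dy$ with $y\in C_D$ and $D'y$ with $y\in C_{D'}$ all lie in one component of $H$. Any two tuples of $d$ distinct vertices are joined by a sequence of such changes, and the result follows.
\end{proof}

\subsection{The dual weights}

Suppose that the Key Lemma fails for a $k$-graph on a set $V$ of $t$ vertices, and put $\lambda:=1/(1+\eps)$. By Farkas's lemma, for each colour $j$ there are $w_j\colon V\to\mathbb R$ and $b\ge0$ with the following properties: every edge of $\G$ has non-negative weight, those of colour $j$ have weight at least $b$, and $\sum_vw_j(v)<b\lambda t/k$. We may assume that $b=1$: rescale if $b>0$, and if $b=0$, multiply $w_j$ by a large constant and add $1/k$. Adding a constant, we may assume that $w_j$ has mean exactly $\lambda/k$. Setting $X_j:=(w_j-\lambda/k)/\lambda$, we arrive at the following situation.

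\begin{setup}\label{setup}
We have $\beta\sqrt m\le\gamma$, and $t$ is large in terms of all other parameters. We write $L:=L(\beta)$ and $K:=K(k,d,\beta)$, and $\mu$ is the uniform measure on $V$. The functions $X_1,\dots,X_r\colon V\to\mathbb R$ have mean zero, and $S_j(x)$ denotes the sum of $X_j$ over the entries of a tuple $x$. Every $x\in\G$ satisfies
\begin{equation}\label{eq:dual}
\min_jS_j(x)\ge-1\qquad\text{and}\qquad\max_jS_j(x)\ge\eps.
\end{equation}
\end{setup}

We now show that vertices of very negative weight can be ignored.

\begin{lem}\label{lem:trim}
Given Setup~\ref{setup}, let $0<\xi\le\frac12$, let $\gamma\ll\xi,1/r$, and put $\theta:=(1+\xi)/K$ and $a:=\xi\theta/(4k)$. Then there is $\Omega\subseteq V$ with $\mu(V\setminus\Omega)\le1/(4k)$ such that, on $\Omega$, each $X_j$ is at least $-\theta$ and has mean at most $a$.
\end{lem}

\begin{proof}
Fix $j$, and write $X=X_j$ and $S=S_j$.

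\begin{claim}\label{claim:crude}
We have $X\ge-4$ everywhere, and $X\ge-3/d$ at all but at most $d$ vertices.
\end{claim}
\begin{claimproof}
Let $D$ consist of $d$ vertices of least weight, and put $s:=-S(D)$. We may assume that $s>0$, as otherwise $X=0$. Outside $D$, the function $X+s/d$ is non-negative and has mean $s/d+s/(t-d)$. By Theorem~\ref{thm:feige} with $\delta=1/2$, a random $y\in(V\setminus D)^m$ has $S(y)<2s/3$ with probability at least $1/13$. By Proposition~\ref{prop:giant}, some such $y$ has $Dy\in\G$. So $s<3$ by~\eqref{eq:dual}, which gives the second assertion. The first follows because every vertex of $D$ has weight at most $s/(t-d)$.
\end{claimproof}

\begin{claim}\label{claim:rare}
Let $u>0$, let $0\le J\le m$ be an integer with $(d+J)u\ge1+\xi/2$, and let $0<p\le\xi/200$, where $t$ is large in terms of $p$. If $J=0$ or $\beta(J/p)^J<\xi/20$, then $\mu(X<-u)<p/m$.
\end{claim}
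\begin{claimproof}
Suppose not. Choose a set $Q\subseteq\{X<-u\}$ whose measure $q$ lies between $p/m$ and $2p/m$, and a tuple $D$ of $d$ distinct vertices of $Q$. Let $y\in V^m$ and $z\in Q^J$ be uniform and independent. Let $y^{(i)}$ be obtained from $y$ by replacing its first $i$ entries with those of $z$.

Consider the event that $Dy\in\G$, no entry of $y$ lies in $Q$, and $\sum_{l>J}X(y_l)<\xi/2$. By Theorem~\ref{thm:feige} applied to $X+4$, its probability is at least $\xi/13-15\gamma-2p\ge\xi/20$. On this event $S(Dy^{(J)})<-1$, so $Dy^{(J)}\notin\G$. This is already a contradiction if $J=0$. Otherwise, consider the least $i\ge1$ with $Dy^{(i)}\notin\G$. Since $\G$ is a component, $Dy^{(i)}$ is not an ordered edge. Moreover, exactly the first $i$ entries of $y^{(i)}$ lie in $Q$.

Let $b_i$ be the density of those $x\in V^m$ which have exactly $i$ entries in $Q$ and for which $Dx$ is not an ordered edge. Then $\sum_ib_i\le\beta$. By symmetry between the positions, and since $\binom miq^i\ge(p/i)^i\ge(p/J)^J$,
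\[
\frac{\xi}{20}\le\sum_{i=1}^J\frac{b_i}{\binom miq^i}\le\beta\Bigl(\frac Jp\Bigr)^J,
\]
a contradiction.
\end{claimproof}

Put $h:=\min\{m,L\}$, so that $K=d+h$, and put $\kappa:=\xi/(100r)$. We claim that
\begin{equation}\label{eq:rare}
\mu(X<-\theta)<\frac\kappa k\qquad\text{and}\qquad\mu(X<-8\theta)<\frac{\kappa}{k(h+1)}.
\end{equation}
Note that $(1-\xi/3)K\theta\ge1+\xi/2$. So if $d\ge(1-\xi/3)K$, both bounds follow from Claim~\ref{claim:rare} with $J=0$ and $u=\theta$.

Otherwise $d<3h/\xi$, and so $p:=\kappa m/k\ge\kappa\xi/4$. Recall that $\beta\le\gamma\ll\xi,1/r$ and $L\log L\le\log(1/\beta)$. For the first bound, apply Claim~\ref{claim:rare} with $u=\theta$ and $J=\min\{m,\lfloor(1-\xi/4)L\rfloor\}$. Here $d+J\ge(1-\xi/3)K$ and $(J/p)^J\le\beta^{-1+\xi/8}$. For the second, apply it with $u=8\theta$, with $J=\lceil h/8\rceil$, and with $p/(h+1)$ in place of $p$. Here $(J(h+1)/p)^J\le\beta^{-1/2}$. This proves~\eqref{eq:rare}.

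Let $\Omega$ be the set on which all $X_j$ are at least $-\theta$. Then $\mu(V\setminus\Omega)\le r\kappa/k\le1/(4k)$. By Claim~\ref{claim:crude}, \eqref{eq:rare} and the inequality $d(h+1)\ge K\ge1/\theta$,
\[
\E[X_j1_\Omega]=-\E[X_j1_{V\setminus\Omega}]\le8\theta\cdot\frac{r\kappa}k+\frac3d\cdot\frac\kappa{k(h+1)}+\frac{4d}t\le\frac{10r\kappa\theta}k=\frac{\xi\theta}{10k}.
\]
Dividing by $\mu(\Omega)$ completes the proof.
\end{proof}

Since $\mu(\Omega)^m\ge1/2$, for every tuple $D$ of $d$ distinct vertices and a uniform $y\in\Omega^m$ we have
\begin{equation}\label{eq:omega}
\P(Dy\text{ is not an ordered edge})\le2\beta\qquad\text{and}\qquad\P(Dy\notin\G)\le30\gamma.
\end{equation}

\subsection{Two colours}

\begin{proof}[Proof of Lemma~\ref{lem:key}, Case A]
Assume Setup~\ref{setup}, and take $\theta$, $a$ and $\Omega$ from Lemma~\ref{lem:trim}. Note that $\eps\ge(1+4\xi)\theta$.

We begin by fixing $d-1$ vertices. Consider the polytope of all $x\in[0,1]^\Omega$ with $\sum_vx_v=d$. Its vertices correspond to $d$-sets, and its edges join $d$-sets with $d-1$ common elements. Let $\bar X_j$ be $X_j$ minus its mean on $\Omega$. Intersect the polytope with the subspace $\sum x_v\bar X_1(v)=\sum x_v\bar X_2(v)$, and minimise this common value. The minimum is at most $0$, as the constant vector shows, and it is attained on an edge of the polytope. So there are a tuple $B$ of $d-1$ distinct vertices of $\Omega$ and vertices $v,v'\in\Omega\setminus B$ such that some convex combination of the vectors $(S_1(Bv),S_2(Bv))$ and $(S_1(Bv'),S_2(Bv'))$ has both coordinates at most $da$.

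We work with a random point $x\in\Omega^{m+1}$ with independent coordinates. The first coordinate is $v$, $v'$ or a uniform element of $\Omega$, each with probability $1/3$, and the others are uniform. Let $W$ be the set of $x$ such that $Bx$ is not an ordered edge. By~\eqref{eq:omega}, and as $t$ is large, $\P(W)\le3\beta$ and $\P(Bx\notin\G)\le31\gamma$.

Put $\eps':=(1+3\xi)\theta$ and $Z_j(x):=S_j(Bx)-\xi\theta$. By~\eqref{eq:dual}, if $Bx\in\G$ then $Z_1(x)\ge\eps'$ or $Z_2(x)\ge\eps'$. For $\alpha\in[0,1]$, define $Y_\alpha:=\alpha Z_1+(1-\alpha)Z_2$ and
\[
A_j^\alpha:=\{x:\ Bx\in\G,\ Y_\alpha(x)\le0,\ Z_j(x)\ge\eps'\}\qquad(j=1,2).
\]
The sets $A_1^\alpha$ and $A_2^\alpha$ are disjoint, and their union is $\{x:Bx\in\G,\ Y_\alpha(x)\le0\}$.

\begin{claim}\label{claim:alpha}
There is $\alpha\in(0,1)$ such that $\P(A_1^\alpha)\ge\xi/80$ and $\P(A_2^\alpha)\ge\xi/80$.
\end{claim}
\begin{claimproof}
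Fix $\alpha\in[0,1]$, and give each vertex the weight $\alpha X_1+(1-\alpha)X_2$. One of $Bv$ and $Bv'$ has weight at most $da$. By Theorem~\ref{thm:feige}, applied to the weights increased by $\theta$, the last $m$ coordinates have total weight at most $ma+\frac\xi2(\theta+a)$ with probability at least $\xi/13$. Since $ka+\frac\xi2(\theta+a)\le\xi\theta$, we get $\P(Y_\alpha\le0)\ge\xi/39$. Therefore $\P(A_1^\alpha\cup A_2^\alpha)\ge\xi/40$.

It follows that the two sets $\{\alpha:\P(A_j^\alpha)\ge\xi/80\}$ cover $[0,1]$. They are closed, because the space is finite and $Y_\alpha(x)\le0$ is a closed condition on $\alpha$. The first omits $1$ and the second omits $0$. So they meet in $(0,1)$.
\end{claimproof}

Fix such an $\alpha$, and write $A_j:=A_j^\alpha$.

\begin{claim}\label{claim:line}
On every line that meets both $A_1$ and $A_2$, the set $W$ has measure at least $\xi/6$.
\end{claim}
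\begin{claimproof}
If the varying coordinate of the line is $z$, then $Z_j=b_j+X_j(z)$ for some constants $b_1$ and $b_2$. At a point of $A_1$ we have $Z_2\le-\frac\alpha{1-\alpha}\eps'$, and so $b_2\le\theta-\frac\alpha{1-\alpha}\eps'$. Hence $Z_2\ge\eps'$ implies $X_2(z)+\theta\ge\eps'/(1-\alpha)$. In the same way, $Z_1\ge\eps'$ implies $X_1(z)+\theta\ge\eps'/\alpha$. By Markov's inequality, for a uniform $z\in\Omega$ the probability that one of these happens is at most
\[
\bigl((1-\alpha)+\alpha\bigr)\frac{\theta+a}{\eps'}\le\frac{1+\xi}{1+3\xi}\le1-\frac\xi2.
\]
The remaining points $x$ of the line have $Bx\notin\G$. They therefore lie in $W$, since $\G$ is a component and the line meets $A_1$. We lose at most a factor of $3$ if the line is in the first direction.
\end{claimproof}

Order $\Omega$ so that $\alpha X_1+(1-\alpha)X_2$ is non-decreasing. Suppose that $x\in A_1\cup A_2$ and that $x'\notin W$ lies below $x$ on a line. Then $Bx'\in\G$ and $Y_\alpha(x')\le0$, so $x'\in A_1\cup A_2$. Consequently, on a line that does not meet both sets, their indicators are non-increasing outside $W$. By Claims~\ref{claim:alpha} and~\ref{claim:line}, Lemma~\ref{lem:harris} gives
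\[
0=\P(A_1\cap A_2)\ge\Bigl(\frac\xi{80}\Bigr)^2-\frac{42}\xi\sqrt{m+1}\cdot3\beta\ge\Bigl(\frac\xi{80}\Bigr)^2-\frac{200\gamma}\xi.
\]
This is a contradiction, since $\gamma\ll\xi$.
\end{proof}

\subsection{More colours}

Assume Setup~\ref{setup}, and apply Lemma~\ref{lem:trim} with $\xi=1/2$. Thus $\theta\le2/K\le2/d$ and $ka\le\theta$. We first find a tuple $D$ of $d$ distinct vertices with
\begin{equation}\label{eq:D}
S_j(D)\le6r^2\theta\qquad\text{for all }j.
\end{equation}
Take a vertex of the non-empty polytope of all $x\in[0,1]^\Omega$ with $\sum x_v=d$ and $\sum x_vX_j(v)\le da$ for all $j$. It has at most $r+1$ fractional coordinates. So the coordinates equal to $1$ form a set of size at least $d-r$, on which each $X_j$ has sum at most $da+r\theta$. By Markov's inequality, at least half of the vertices of $\Omega$ have $X_j\le4r\theta$ for all $j$. Adding at most $r$ of these gives~\eqref{eq:D}.

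In both remaining cases we find $y\in\Omega^m$ with $Dy\in\G$ and $\max_jS_j(Dy)<\eps$, contradicting~\eqref{eq:dual}.

\begin{proof}[Proof of Lemma~\ref{lem:key}, Case B]
Put $A:=6\cdot13^r$ and $\Lambda:=m+\lceil A\sqrt m\rceil$. Take an infinite sequence of independent uniform elements of $\Omega$, and let $y$ consist of its first $m$ terms. Let $M$ be an independent Poisson variable with mean $\Lambda$, and let $Z_j$ be the sum of $X_j+\theta$ over the first $M$ terms.

Each $Z_j$ is distributed as a sum of $\Lambda$ independent non-negative variables with mean at most $\theta+a\le2\theta$. So Theorem~\ref{thm:feige} gives $\P(Z_j\le\Lambda(\theta+a)+2\theta)\ge1/13$. These $r$ events are decreasing in the multiplicities of the vertices among the first $M$ terms, and the multiplicities are independent. By Harris's inequality, all $r$ events hold with probability at least $13^{-r}$. By Chebyshev's inequality, $\P(M<m)\le3/A=13^{-r}/2$. Hence, with probability at least $13^{-r}/2$,
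\[
S_j(y)\le(\Lambda-m)\theta+\Lambda a+2\theta\le3A\theta\sqrt m\qquad\text{for all }j.
\]
If $\gamma\ll1/r$, then by~\eqref{eq:omega} some such $y$ has $Dy\in\G$. By~\eqref{eq:D}, we have $\max_jS_j(Dy)<C\sqrt m/d$ for a suitable $C=C(r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}, Case C]
Put $u:=\eps/(5r^2)$ and $B:=\lceil2/u\rceil$. Let $M\gg B,r$, and let $\gamma,1/k_0\ll1/M,u$. As $K\ge\min\{k,L\}$, we have $\theta\ll1/M,u$. Split the $m$ coordinates into $B$ \emph{long} blocks of size $\lfloor m/B\rfloor$ and fewer than $B$ blocks of size one. For each block, take $M$ independent uniform \emph{samples} of its coordinates from $\Omega$. We claim that with positive probability the following hold.
\begin{enumerate}[(a)]
\item Every way of choosing one sample for each block gives a tuple $y$ with $Dy\in\G$.
\item Every sample has $S_j\ge-u$ for all $j$.
\item For each block, some convex combination of the vectors $(S_1,\dots,S_r)$ of its samples is at most $3\theta$ in every coordinate.
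\end{enumerate}

By~\eqref{eq:omega}, (a) fails with probability at most $30\gamma M^{2B}\le1/10$.

Property (b) is automatic for blocks of size one. Suppose that a sample of a long block has $S_j<-u$ with probability more than $p:=1/(10rBM)$. Then with probability at least $(p/2)^B$, a uniform $y\in\Omega^m$ has $S_j<-u$ on all long blocks and $X_j\le4\theta$ on the other coordinates. In this case $S_j(Dy)\le6r^2\theta-2+4B\theta<-1$, so $Dy\notin\G$. This contradicts~\eqref{eq:omega}. Hence (b) fails with probability at most $1/10$.

For every probability vector $\alpha\in\mathbb R^r$, Theorem~\ref{thm:feige} shows that a sample satisfies $\sum_j\alpha_jS_j\le3\theta$ with probability at least $1/13$. Since $M\gg B,r$, the $\eps$-net theorem~\cite{HW} shows that, with probability at least $9/10$, the samples of each block meet every half-space of measure at least $1/13$. Then (c) holds by the minimax theorem. This proves the claim.

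Consider the polytope of all ways of choosing a convex combination of samples for each block so that the total is at most $6B\theta$ in every coordinate. It is non-empty by (c). At a vertex of this polytope, all but at most $r$ blocks use a single sample. By (b), these samples have total at most $6B\theta+ru$ in every coordinate. For each of the other blocks, (c) gives a sample with $\sum_jS_j\le3r\theta$, and by (b) this sample has $S_j\le2ru$ for all $j$. The resulting tuple $y$ has $Dy\in\G$ by (a), and
\[
S_j(Dy)\le6r^2\theta+6B\theta+ru+2r^2u<\eps\qquad\text{for all }j.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:two} and~\ref{thm:many}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:embed} and Case A of Lemma~\ref{lem:key}, applied with $2\beta$ in place of $\beta$,
\[
\varphi_2(k,d,\beta)\le\frac{\eps}{1+\eps}\le\frac{1+7\xi}{K(k,d,2\beta)+1}.
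\]
Since $L(2\beta)/L(\beta)\to1$ as $\beta\to0$, the upper bound follows after adjusting $\xi$.

For the lower bound, put $J:=\lceil(1+\xi/2)L(\beta)\rceil$, so that $J!\ge2/\beta$ when $\gamma$ is small. Take the example from the introduction with $q=\min\{k,d+J\}$. If $q=k$, then it is complete. Otherwise, a given $d$-set extends to a non-edge only by adding exactly $i$ vertices of $U$, for one value $i>J$. As $|U|\le n/k$, the proportion of such extensions is at most $\binom mik^{-i}+o(1)\le1/J!+o(1)\le\beta$. By~\eqref{eq:example},
\[
\varphi_2(k,d,\beta)\ge\frac1{q+1}\ge\frac{1-\xi}{K(k,d,\beta)+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Part (ii) follows from Lemma~\ref{lem:embed} and Case C of Lemma~\ref{lem:key}. In the same way, Case B gives $\varphi_r\le\min\{1,C\sqrt m/d\}$, which implies the upper bound in (i).

It remains to prove the lower bound. Put $\beta:=\gamma/\sqrt m$. If $m$ is bounded in terms of $\gamma$, then the bound $\varphi_r\ge1/(k+1)$ from~\eqref{eq:example} suffices, so assume that $m$ is large. Let $c_0$ be a small absolute constant, let $A$ be large in terms of $\gamma$, and put
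\[
s:=c_0\gamma\sqrt m\ge1\qquad\text{and}\qquad R:=d+A\sqrt m.
\]
Split the vertices into three parts $V_1,V_2,V_3$ that are as equal as possible. For a $k$-set $e$, put $z_j(e):=|e\cap V_j|-k/3$ and $z(e):=\max_jz_j(e)$. Let $H$ consist of all $k$-sets except those for which
\begin{enumerate}[(a)]
\item $s<z(e)\le s+1$, or
\item $z(e)\le s$ and $|z_1(e)|<1$, or
\item $-R-1\le z_j(e)<-R$ for some $j$.
\end{enumerate}
Give each edge a colour $j$ with $z_j(e)=z(e)$.

We first check the degree condition. Extend a fixed $d$-set by a random $m$-set. Since $z_1+z_2+z_3=0$, conditions (a) and (b) exclude $O(s)$ values of $(z_1,z_2,z_3)$. Each has probability $O(1/m)$, so together they have probability at most $\beta/2$ if $c_0$ is small. Condition (c) requires the number of new vertices in $V_j$ to take one particular value, which is at most $m/3-A\sqrt m$. By the standard local estimate for the binomial distribution, this has probability $O(m^{-1/2}e^{-\Omega(A^2)})$. So (c) has probability at most $\beta/2$ if $A$ is large.

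Now consider a tight Hamilton cycle in $H$. Along it, each $z_j$ has average $o(1)$, and each of $z_1,z_2,z_3,z$ changes by at most $1$ at each step. By (c), all edges of the cycle have $z_j\ge-R$ for all $j$. By (a), either all of them have $z\le s$ or all of them have $z>s$. In the first case (b) implies that $z_1\ge1$ throughout or $z_1\le-1$ throughout, which is impossible. So every edge of colour $j$ has $z_j>s$. If a proportion $p$ of the edges have colour $j$, then averaging $z_j$ gives $ps-(1-p)R\le o(1)$. Hence
\[
\varphi_r(k,d,\beta)\ge\frac s{s+R}\ge\frac{c\sqrt m}{d+\sqrt m}
\]
for some $c>0$ depending only on $\gamma$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

If $k-\ell$ divides $n$, then a tight Hamilton cycle splits into $k-\ell$ edge-disjoint Hamilton $\ell$-cycles. By averaging, the upper bounds in Theorems~\ref{thm:two} and~\ref{thm:many} therefore hold for Hamilton $\ell$-cycles for every $\ell$, and also for perfect matchings. They need not be sharp for these structures.

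Our results require $\beta\sqrt m$ to be a small constant, so they do not reach the exact threshold for Hamiltonicity. In particular, they do not imply Theorem~\ref{thm:BCHM}. We believe that for large $k$ the order of magnitude in Theorem~\ref{thm:two} remains correct all the way to the threshold.

\begin{conj}
There are $C$ and $k_0$ such that the following holds for all $k\ge k_0$. If $1-\beta$ exceeds the minimum vertex degree threshold for tight Hamilton cycles in $k$-graphs, then $\varphi_2(k,1,\beta)\le C\log\log k/\log k$.
\end{conj}

For $r\ge3$, we have not determined how $\varphi_r(k,d,\beta)$ depends on $\beta$ as $\beta\sqrt m\to0$. It would be interesting to know the order of magnitude throughout this range, even for three colours and $d=1$.

\end{document}
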